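\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mldk}{\operatorname{mld}^{\mathrm K}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On log discrepancies of Koll\'ar components}
\author{Claude}
\date{Autonomous unpublished manuscript}

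\begin{abstract}
Z. Zhuang attached to a klt singularity the smallest log discrepancy of its Koll\'ar components. We decide in every dimension whether this invariant satisfies the analogue of V. V. Shokurov's ACC conjecture. It does for surfaces with coefficients in a DCC set. It does not in dimension $d\ge 3$, where every rational number in $(0,d-2]$ is attained by a singularity without boundary. The ascending chain condition also fails for isolated terminal $4$-folds, and for smooth $3$-folds with standard coefficients.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Many questions on klt singularities are reduced to questions on log Fano varieties by extracting a single divisor. A {\em Koll\'ar component} of a klt germ $P\in (X,B)$ is a prime divisor $S$ which is the fiber over $P$ of a projective birational morphism $Y\to X$, an isomorphism over $X\setminus P$, such that $-S$ is $\Q$-Cartier and relatively ample and $(Y,S+B_Y)$ is plt. Here $B_Y$ is the strict transform of $B$. Koll\'ar components always exist~\cite{Xu14}, and Zhuang~\cite{Zhu24} introduced the invariant
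$$
\mldk_P(X,B)=\min\{a_S(X,B);\ S \text{ a Koll\'ar component of } P\in (X,B)\},
$$
where $a_S$ denotes the log discrepancy. If all divisors with center $P$ are allowed, one obtains the usual minimal log discrepancy $\mld_P(X,B)$. The two numbers may differ (see~\cite{LiuXie21}).

Shokurov conjectured that minimal log discrepancies satisfy the ascending chain condition (ACC) if the dimension is fixed and the coefficients belong to a DCC set (see~\cite{Sho04}). In particular, they should be bounded above. By analogy, Zhuang conjectured that $\mldk$ is bounded above~\cite[Conjecture 1.8]{Zhu24}. This is known if the local volume is bounded away from zero~\cite[Theorem 1.3]{XZ24},~\cite[Theorem 1.5]{HLQ24}.

We consider the stronger question of whether Shokurov's conjecture itself holds for $\mldk$. To our knowledge it has been open. The answer is positive for toric germs. There $\mldk=\mld$, and ACC is due to Borisov~\cite{Bor97} and Ambro~\cite{Amb06},~\cite[Corollary 5.3]{Amb22}. Moreover, for fixed $\delta>0$, the log discrepancies of the divisors extracted by $\delta$-plt blow-ups satisfy ACC, by Han, Liu and Shokurov~\cite{HLS19} (see also~\cite{Mor18}).

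Denote by $\cK_d(\cB)$ the set of numbers $\mldk_P(X,B)$, where $P$ is a closed point of a $d$-dimensional complex klt pair whose non-zero coefficients belong to $\cB$. The answer turns out not to depend on $\cB$.

\begin{thm}\label{main}
Let $d\ge 2$ and let $\cB\subset [0,1]$ be a DCC set. Then $\cK_d(\cB)$ satisfies ACC if and only if $d=2$.
\end{thm}

For example, let $r\ge 6$ be even. The $3$-fold
\begin{equation}\label{Xr}
X_r=\{x^2-y^2=w^{2r+2}+z^5w^{12}\}/\mu_r,
\end{equation}
where $\mu_r$ acts on $(x,y,z,w)$ with weights $(1,1+\frac r2,-2,1)$, is $\frac12$-lc near the origin and has $\mldk=1-\frac2r$. In fact the values of $\mldk$ fill whole intervals of rational numbers, even for mild singularities:

\begin{thm}\label{dense}
Let $a$ be a rational number.
\begin{itemize}
\item[a)] If $d\ge 3$ and $0<a\le d-2$, there exists a $d$-dimensional klt germ $P\in X$ with $\mldk_PX=a$.
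\item[b)] If $d\ge 4$ and $1<a\le \frac32$, there exists a $d$-dimensional isolated terminal singularity $P\in X$ with $\mldk_PX=a$.
\item[c)] If $1<a\le \frac32$, there exists a boundary $B$ with standard coefficients such that $0\in (\bA^3,B)$ is klt and $\mldk_0(\bA^3,B)=a$.
\end{itemize}
\end{thm}

The bound $d\ge 4$ in b) is sharp (Remark~\ref{term3}). Statement c) contrasts with Kawakita's theorem~\cite{Kaw23} that the usual minimal log discrepancies satisfy ACC on smooth $3$-folds. Our examples are finite quotients of double points. For quotients of smooth points without boundary, ACC holds in every dimension (Theorem~\ref{quot}). None of these results proves or contradicts Shokurov's conjecture for $\mld$, or Zhuang's boundedness conjecture.

The mechanism is as follows. In our examples, a divisor of small log discrepancy determines a lattice point on which a certain integral linear form takes the value $1$. Such points fill a segment more and more densely, and the log discrepancy is bounded below by a non-constant affine function on this segment. In the toric setting all interior points of the segment are available, so the minimum is found near an end. A Koll\'ar component, however, must lift to an invariant valuation on every crepant Galois cover. This imposes a parity condition. By choosing the equation, we arrange that the condition holds exactly on one side of a prescribed point of the segment.

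Section 2 contains a lemma on lattices which avoid open sets. Section 3 collects the properties of Koll\'ar components that we need. Theorem~\ref{dense} is proved in Section 4. Section 5 contains the positive results, for quotient singularities and for surfaces. Theorem~\ref{main} is the combination of Theorems~\ref{dense}.a) and~\ref{surf}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices avoiding open sets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following is a sequential form of a theorem of Lawrence~\cite{Law91}, which Borisov~\cite{Bor99} applied to toric singularities. We include the proof.

\begin{lem}\label{law}
Let $N_i\subset \R^d$ $(i\ge 1)$ be lattices containing $\Z^d$. Let $U_1\subseteq U_2\subseteq\cdots$ be open subsets of $\R^d$ such that $N_i\cap U_i=\emptyset$ for all $i$. Then there exists $i$ such that $N_i\cap U_j=\emptyset$ for all $j$.
\end{lem}

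\begin{proof}
Let $M_i\subseteq \Z^d$ be the dual lattice of $N_i$. After passing to a subsequence, each element of $\Z^d$ belongs either to almost all $M_i$ or to finitely many of them. The elements of the first kind form a subgroup $M$. It is finitely generated, so $M\subseteq M_i$ for $i\gg 0$. Equivalently, $N_i$ is contained in the closed subgroup
$$
H=\{e\in \R^d;\ \langle M,e\rangle\subseteq \Z\}.
$$
The Fourier transform of the uniform probability measure on $N_i/\Z^d$ is the indicator function of $M_i$. These functions converge pointwise to the indicator function of $M$. Therefore the measures converge weakly to the Haar measure of $H/\Z^d$. In particular, an open set which meets $H$ also meets $N_i$ for $i\gg 0$. Since $U_j\cap N_i=\emptyset$ for $i\ge j$, we obtain $U_j\cap H=\emptyset$ for every $j$. Any sufficiently large $i$ in the subsequence satisfies the claim.
\end{proof}

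%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koll\'ar components}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminary}

We work over $\C$, with the terminology of~\cite{KM98,Kol13}. Boundaries may have real coefficients. A {\em divisorial valuation} has the form $v=c\cdot\ord_E$ with $c\in \Q_{>0}$, and its log discrepancy is $a_v(X,B)=c\cdot a_E(X,B)$. We call $v$ a {\em Koll\'ar valuation} if $E$ is a Koll\'ar component. The log discrepancies of a fixed klt pair form a discrete set, so the minimum in the definition of $\mldk$ exists.

Let $g_1,\ldots,g_d$ be algebraically independent rational functions on a normal $d$-dimensional variety $Z$. The form $\bigwedge_i dg_i/g_i$ has at most a simple pole along any prime divisor over $Z$. Therefore, if $g\cdot\bigwedge_i dg_i/g_i$ generates the canonical sheaf of $Z$, then
\begin{equation}\label{logform}
a_v(Z)\ge v(g)
\end{equation}
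for every divisorial valuation $v$ with center on $Z$.

\subsection{Finite quotients}

Let $G$ be a finite group of automorphisms of a germ $O\in Z$, with quotient $\pi\colon Z\to X$ and $P=\pi(O)$. Suppose $K_Z+B_Z=\pi^*(K_X+B)$, where both boundaries are effective and both pairs are klt. Recall that $a_v(Z,B_Z)=a_{v|_{\C(X)}}(X,B)$ for every divisorial valuation $v$. The next lemma is from Li and Xu~\cite[Section 2.3]{LX20}.

\begin{lem}\label{cover}
\begin{itemize}
\item[a)] Let $S$ be a Koll\'ar component of $P\in (X,B)$. Then $\ord_S$ has a unique extension $v$ to $\C(Z)$. It is a $G$-invariant Koll\'ar valuation of $O\in (Z,B_Z)$, and $a_v(Z,B_Z)=a_S(X,B)$.
\item[b)] Let $v$ be a $G$-invariant Koll\'ar valuation of $O\in (Z,B_Z)$ which takes integer values on $\C(X)^\times$. Then $\mldk_P(X,B)\le a_v(Z,B_Z)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $Y\to X$ extract $S$. Let $Y'$ be the normalization of $Y$ in $\C(Z)$, and $S'$ the reduced preimage of $S$. The finite morphism $(Y',S'+B_{Y'})\to (Y,S+B_Y)$ is crepant, so one pair is plt if and only if the other is~\cite[Corollary 2.43]{Kol13}. Hence $S'$ is normal. It is also connected, being the fiber of $Y'\to Z$ over $O$. Therefore $S'$ is irreducible, and it is a Koll\'ar component.

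b) The group $G$ acts on the model $Y'\to Z$ which extracts $v$. By the same equivalence, $Y'/G\to X$ extracts a Koll\'ar component $S$. The restriction of $v$ to $\C(X)$ is a positive integer multiple of $\ord_S$.
\end{proof}

\subsection{Weighted blow-ups}

Let $Z=\{f=0\}\subset \bA^{d+1}$ be a hypersurface through the origin. Give the coordinates $x_i$ positive rational weights $e_i$. Let $f_0$ be the part of $f$ of lowest weight, $\wt f$ its weight, and $Z_0=\{f_0=0\}$. Without boundary, the following criterion is~\cite[Lemma 2.5]{Zhu24}.

\begin{lem}\label{wbu}
Suppose $Z_0$ is a normal variety, not a coordinate hyperplane, and $(Z_0,\sum_ib_i\dv x_i)$ is klt, where $b_i\ge 0$. Set $B_Z=\sum_ib_i\dv x_i$ on $Z$.
\begin{itemize}
\item[a)] The germ $0\in (Z,B_Z)$ is klt. The weights define a Koll\'ar valuation $v$ with $v(x_i)=e_i$ and
$$
a_v(Z,B_Z)=\sum_i(1-b_i)e_i-\wt f.
$$
\item[b)] Let $G$ be a finite diagonal group which preserves $Z$. Then $v$ is $G$-invariant. If all $G$-invariant monomials have integer weight, then $v$ takes integer values on $G$-invariant rational functions.
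\end{itemize}
\end{lem}

\begin{proof}
a) We may rescale so that the weights are integers. The graded ring of the weight filtration on $\C[Z]$ is the domain $\C[Z_0]$, so the filtration is given by a valuation $v$ with $v(x_i)=e_i$. Consider
$$
\cZ=\{\tau^{-\wt f}f(\tau^{e_0}x_0,\ldots,\tau^{e_d}x_d)=0\}\subset \bA^{d+1}\times \bA^1.
$$
Its fiber over $\tau=0$ is $Z_0$, and its other fibers are isomorphic to $Z$. By inversion of adjunction, $(\cZ,Z_0+\sum_ib_i\dv x_i)$ is plt near $Z_0$. In particular, $0\in (Z,B_Z)$ is klt.

Let $\bG_m$ act on $\cZ$ with weights $(e_0,\ldots,e_d,-1)$. The quotient of $\cZ\setminus\{x=0\}$ is the weighted blow-up $Y\to Z$, and the image of $Z_0\setminus 0$ is its exceptional divisor $S$. Thus $Y$ is covered by quotients of the slices $\cZ\cap\{x_i=1\}$ by cyclic groups which act freely where $\tau\ne 0$. Therefore $(Y,S+B_Y)$ is plt near $S$. The substitution $x_i\mapsto \tau^{e_i}x_i$ multiplies the residue of $dx_0\wedge\cdots\wedge dx_d/f$ by $\tau^{\sum_ie_i-\wt f}$, which gives the log discrepancy.

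b) The weight filtration is $G$-stable. By averaging, the value of $v$ on an invariant regular function is the weight of an invariant monomial. Every invariant rational function is a ratio of two invariant regular functions.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quotients of double points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $h\in \C[z_1,\ldots,z_{d-1}]$ be non-zero, with $h(0)=0$. Consider the hypersurface
$$
Z=\{x^2-y^2=h\}\subset \bA^{d+1}.
$$
Its singular locus is contained in $\{x=y=h=0\}$, so $Z$ is normal. If $h$ is a monomial, then $Z$ is toric in the coordinates $x+y,x-y,z_i$. Being Gorenstein, it is then klt.

Let $G$ be a finite diagonal group which preserves $Z$. The equation is semi-invariant, so $(y/x)^2$ is $G$-invariant. We assume throughout this section that {\em some element of $G$ sends $y/x$ to $-y/x$}. Such an element exchanges $x+y$ and $x-y$, up to a scalar. Denote $X=Z/G$, and let $P$ be the image of the origin.

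\begin{lem}\label{parity}
Let $v$ be a divisorial valuation with center on $Z$ which takes integer values on $\C(X)^\times$.
\begin{itemize}
\item[a)] $a_v(Z)\ge \sum_iv(z_i)+|v(x)-v(y)|$.
\item[b)] Suppose $v$ is $G$-invariant and $a_v(Z)<\sum_iv(z_i)+\frac12$. Then $v(h)=2v(x)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Denote $dz=dz_1\wedge\cdots\wedge dz_{d-1}$. The canonical sheaf of $Z$ is generated by
$$
\frac{dy\wedge dz}{x}=\frac{dx\wedge dz}{y}.
$$
Apply \eqref{logform} to the two expressions, with $g=\frac yx\prod_iz_i$ and $g=\frac xy\prod_iz_i$ respectively.

b) We have $2v(x)-2v(y)\in \Z$. By a), $v(x)=v(y)$. Since $x+y,x-y$ span the same vector space as $x,y$, we obtain
$$
\min(v(x+y),v(x-y))=v(x).
$$
By invariance, $v(x+y)=v(x-y)$. The claim follows from $h=(x+y)(x-y)$.
\end{proof}

In each of the three constructions below, the upper bound for $\mldk$ comes from Lemmas~\ref{wbu} and~\ref{cover}.b), and the lower bound from Lemmas~\ref{cover}.a) and~\ref{parity}.

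\subsection{Klt singularities}

\begin{proof}[Proof of Theorem~\ref{dense}.a)]
Write $a=m+\alpha$ with $m\in \Z$, $0\le m\le d-3$ and $0<\alpha\le 1$.

Suppose $\alpha=1$. Take the product of the cyclic quotient singularity $\frac{1}{d-m}(1,\ldots,1)$ of dimension $d-m$ with $\bA^m$. Its minimal log discrepancy at the origin is $1+m$. It is computed by a toric divisor, which is a Koll\'ar component.

Suppose from now on that $\alpha<1$. Set
$$
s=d-2-m\ge 1,\qquad c=\Big\lfloor \frac s\alpha\Big\rfloor+1.
$$
Then $c\ge s+1$ and $\frac sc<\alpha\le \frac{s}{c-1}=\frac sc+\frac{s}{c(c-1)}$. The last summand is at most $\frac1c$, and $\frac1c\le \min(\frac sc,\frac12)$. Therefore
\begin{equation}\label{range}
\frac sc<\alpha\le \min\Big(\frac{2s}{c},\ \frac sc+\frac12\Big).
\end{equation}
Choose positive {\em even} integers $k,r$ such that
$$
\alpha=1-(c-s)\frac kr.
$$
The inequality $\alpha>\frac sc$ is equivalent to $\frac{ck}{r}<1$.

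Let $G=\mu_r$ act on the coordinates $x,y,z,w_1,\ldots,w_s,u_1,\ldots,u_m$ of $\bA^{d+1}$ with weights
\begin{equation}\label{weights}
\Big(1,\ 1+\frac r2,\ -c,\ 1,\ldots,1,\ 0,\ldots,0\Big).
\end{equation}
Denote $w=w_1$ and $t=zw^c$. The functions $t,w^r,x/w,w_i/w,u_i$ are $G$-invariant. Set
$$
h=w^2(w^{2r}+t^{2k+1}).
$$
Then $G$ preserves $Z$, and a generator sends $y/x$ to $-y/x$. The action is free outside $Z\cap\{x=w=0\}$, which has codimension two in $Z$. Hence $K_Z$ is the pullback of $K_X$.

{\em Upper bound.} Consider the positive weights
$$
\wt x=\wt y=k+\frac kr,\quad \wt z=1-\frac{ck}{r},\quad \wt w_i=\frac kr,\quad \wt u_i=1.
$$
Since $k$ is even, this vector is congruent modulo $\Z^{d+1}$ to $\frac kr$ times \eqref{weights}. So invariant monomials have integer weight. We have $\wt w^{2r}=2k$ and $\wt t^{2k+1}=2k+1$. Therefore $Z_0=\{x^2-y^2=w^{2r+2}\}$, which is klt. We deduce that $P\in X$ is klt and
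$$
\mldk_PX\le 1-\frac{ck}{r}+\frac{sk}{r}+m=a.
$$

{\em Lower bound.} Suppose by contradiction that $S$ is a Koll\'ar component with $a_S(X)<a$. Let $v$ be the $G$-invariant extension of $\ord_S$. It is positive on all coordinates, and the $v(u_i)$ are integers. Denote $\sigma=v(z)+\sum_iv(w_i)$. Lemma~\ref{parity}.a) gives $\sigma<\alpha<1$.

The numbers $v(w_i)$ lie in $(0,1)$ and are congruent modulo $\Z$. So they all equal $\frac jr$, where $j=v(w^r)$ is a positive integer. The number $v(t)=v(z)+\frac{cj}{r}$ is also a positive integer, and
$$
\sigma=v(z)+\frac{sj}{r}>\frac sc\, v(t).
$$
By \eqref{range}, we obtain $v(t)=1$ and $\sigma+\frac12>\alpha$. The latter inequality shows that Lemma~\ref{parity}.b) applies. Hence $v(h/w^2)=2v(x/w)$ is an even integer.

On the other hand, $v(w^{2r})=2j$ and $v(t^{2k+1})=2k+1$ are distinct, so
$$
v(h/w^2)=\min(2j,2k+1).
$$
Therefore $j\le k$, and $\sigma=1-(c-s)\frac jr\ge \alpha$. This is a contradiction.
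\end{proof}

\begin{exmp}
For $d=3$, $m=0$, $s=1$ and $c=k=2$, we obtain the $3$-folds $X_r$ in \eqref{Xr}. Let $v$ extend $\ord_E$, where $E$ is any prime divisor over the germ $X_r$. If $v(w)=0$, the group acts freely at the center of $v$, and $a_E(X_r)\ge 1$. Otherwise $a_E(X_r)\ge v(z)+v(w)\ge \frac12v(t)\ge \frac12$. So $X_r$ is $\frac12$-lc.

The parity condition disappears for valuations which are not invariant. Let $j$ be the largest even integer less than $\frac r2$, and set
$$
\wt w=\wt(x+y)=\frac jr,\quad \wt z=1-\frac{2j}{r},\quad \wt(x-y)=\wt h-\frac jr.
$$
The subgroup of index two of $G$ is diagonal in these coordinates. Applying Lemma~\ref{wbu} to this subgroup, we obtain a valuation with integer values on $\C(X_r)^\times$ and log discrepancy $1-\frac jr$. Therefore
$$
\frac12\le \mld_PX_r\le \frac12+\frac2r,\qquad \mldk_PX_r=1-\frac2r.
$$
\end{exmp}

\subsection{Terminal singularities}

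\begin{proof}[Proof of Theorem~\ref{dense}.b)]
Set $s=d-2\ge 2$. Choose positive integers $k,r$ such that $k$ is even, $4$ divides $r$, and
$$
a=1+(s-1)\frac kr.
$$
Note that $k<r$. Let $G=\mu_r$ act on $x,y,z,w_1,\ldots,w_s$ with weights $(1,1+\frac r2,-1,1,\ldots,1)$. These are prime to $r$, so $G$ acts freely outside the origin. Denote $w=w_1$, $t=zw$ and $n=(2k+3)r$. Set
$$
h=\lambda w^2(tw^{2r}+t^{2k})+g,\qquad g=z^{n-2}+\sum_{i=1}^sw_i^{n+2}.
$$
All terms of $h$ have weight $2$ modulo $r$, so $G$ preserves $Z$. The origin is an isolated critical point of $g$. By semicontinuity of fiber dimension, the same holds for $h$ for all but finitely many $\lambda\in \C$. Fix such a $\lambda\ne 0$. Then $P\in X$ is an isolated singularity.

Let $E$ be a prime divisor with center $P$, and $v$ an extension of $\ord_E$. Denote $\sigma=v(z)+\sum_iv(w_i)$. There exists an integer $0\le j<r$ such that $v(w_i)\equiv \frac jr$ and $v(z)\equiv -\frac jr$ modulo $\Z$. All these values are positive. So either $\sigma\ge 2$, or $j>0$ and
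\begin{equation}\label{small}
v(w_i)=\frac jr\ \ \forall i,\qquad v(z)=1-\frac jr,\qquad \sigma=1+(s-1)\frac jr.
\end{equation}
In both cases $a_E(X)\ge \sigma>1$. Therefore $P\in X$ is terminal.

Suppose \eqref{small} holds. Then $v(t)=1$, and every monomial of $g$ has value at least $\frac{n-2}{r}>2k+2$. Hence
\begin{equation}\label{valh}
v(h/w^2)=\min(2j+1,2k).
\end{equation}

{\em Upper bound.} Give $z,w_i$ the weights \eqref{small} with $j=k$, and set $\wt x=\wt y=k+\frac kr$. Invariant monomials have integer weight, since $k$ is even. The computation leading to \eqref{valh} shows that $Z_0=\{x^2-y^2=\lambda w^2t^{2k}\}$, which is klt. Therefore $\mldk_PX\le 1+(s-1)\frac kr=a$.

{\em Lower bound.} Suppose $E$ is a Koll\'ar component with $a_E(X)<a$. Then $1<\sigma\le a_E(X)<\frac32$. So \eqref{small} holds and Lemma~\ref{parity}.b) applies. Thus $v(h/w^2)=2v(x/w)$ is even, and \eqref{valh} gives $j\ge k$. Then $\sigma\ge a$, a contradiction.
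\end{proof}

\begin{rem}\label{term3}
Let $P\in X$ be a terminal $3$-fold singularity of index $r$. If $r\le 4$, then $\mldk_PX\in \frac{1}{12}\Z$. If $r\ge 5$, Mori's classification (see~\cite{Rei87}) identifies the germ analytically with $\{xy=g(z^r,u)\}/\mu_r$, the weights being $(b,-b,1,0)$ with $0<b<r$. Set $\wt z=\frac1r$, $\wt u=1$, $\wt x=\frac br$ and $\wt y=\wt g-\frac br$. The initial hypersurface has $cA$ singularities, hence is klt. We obtain $\mldk_PX\le 1+\frac1r$, and equality holds since $X$ is terminal of index $r$. So for terminal $3$-folds, the values of $\mldk$ accumulate only to $1$, from above.
\end{rem}

\subsection{Smooth threefolds}

\begin{proof}[Proof of Theorem~\ref{dense}.c)]
Write $a=1+\frac kr$ with positive integers $k,r$. Let $X=\bA^3$ with coordinates $x,z,t$. Set
$$
h=tz^2+t^{2k},\qquad B=\frac12\{x^2=h\}+\Big(1-\frac1r\Big)\{z=0\}.
$$
Then $X$ is the quotient of $Z=\{x^2-y^2=h\}$ by $y\mapsto -y$, and the crepant pullback of $B$ is $B_Z=(1-\frac1r)\dv z$.

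Give $(x,y,z,t)$ the weights $(k,k,k,1)$. Then $Z_0$ is the product of the Du Val surface $\{x^2-y^2=t^{2k}\}$ with the $z$-line, so $(Z_0,(1-\frac1r)\dv z)$ is klt. Therefore $0\in (X,B)$ is klt and $\mldk_0(X,B)\le 1+\frac kr$.

Suppose $S$ is a Koll\'ar component with $a_S(X,B)<a$, and let $v$ extend $\ord_S$. The numbers $v(x),v(z),v(t)$ are positive integers, and
$$
a_S(X,B)=v(t)+\frac{v(z)}{r}+\big(a_v(Z)-v(z)-v(t)\big).
$$
The last summand is non-negative by Lemma~\ref{parity}.a). Since $a\le \frac32$, it is less than $\frac12$, and $v(t)=1$. By Lemma~\ref{parity}.b), $v(h)=\min(2v(z)+1,2k)$ is even. Hence $v(z)\ge k$ and $a_S(X,B)\ge a$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Germs of quotient singularities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G\subset \operatorname{GL}_d(\C)$ be a finite group without reflections, $d\ge 2$. Let $X=\bA^d/G$, and let $P$ be the image of the origin.

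\begin{thm}\label{quot}
Let $C$ be the center of $G$. Then $\mldk_PX=\mld_0(\bA^d/C)$. In particular, for fixed $d$, these numbers satisfy ACC.
\end{thm}

\begin{proof}
For $g\in C$, write its eigenvalues on linear forms as $\exp(2\pi \sqrt{-1}\,\theta_i(g))$ with $0<\theta_i(g)\le 1$. The variety $\bA^d/C$ is toric, and
$$
\mld_0(\bA^d/C)=\min_{g\in C}\sum_i\theta_i(g).
$$

Fix $g\in C$ and give the eigenvectors of $g$ the weights $\theta_i(g)$. This defines a Koll\'ar valuation of $0\in \bA^d$ with integer values on $g$-invariant functions. It is $G$-invariant, since $G$ preserves the eigenspaces of $g$. By Lemma~\ref{cover}.b), $\mldk_PX\le \sum_i\theta_i(g)$.

Conversely, let $S$ be a Koll\'ar component of $P\in X$. Write the extension of $\ord_S$ as $v=\frac1n\ord_{S'}$. The inertia group of $S'$ has order $n$, and its action on the conormal line at the generic point identifies it with $\mu_n\subset \C^\times$. The whole group $G$ preserves $S'$, and this identification is invariant under conjugation. So the inertia group is central. A suitable generator $g$ multiplies the initial form of any function $\varphi$ by $\exp(2\pi\sqrt{-1}\,v(\varphi))$. In coordinates $x_i$ which diagonalize $g$, we obtain $v(x_i)\equiv \theta_i(g)$ modulo $\Z$. By \eqref{logform},
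$$
a_S(X)\ge \sum_iv(x_i)\ge \sum_i\theta_i(g).
$$

Finally, the minimal log discrepancies of $d$-dimensional toric germs satisfy ACC~\cite{Bor97},~\cite[Corollary 5.3]{Amb22}.
\end{proof}

\subsection{Case $X$ is a surface}

Let $P\in (X,B)$ be a klt surface germ. Koll\'ar components depend only on the analytic germ, so we may suppose $X=\bA^2/G$ as above. Write the pullback of $B$ as $\sum_{j\in J}b_jC_j$, where the $C_j$ are distinct analytic branches through the origin and $b_j>0$. The klt condition gives
\begin{equation}\label{mult}
\sum_jb_j\mult_0C_j<2.
\end{equation}

\begin{lem}\label{mono}
Let $S$ be a Koll\'ar component of $P\in (X,B)$, and $v$ the extension of $\ord_S$. Then one of the following holds:
\begin{itemize}
\item[a)] $v=\frac1D\mult_0$ for a positive integer $D$.
\item[b)] There exist analytic coordinates $x,y$ in which $G$ is diagonal and $v$ is monomial.
\end{itemize}
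\end{lem}

\begin{proof}
By Lemma~\ref{cover}, $v=\frac1D\ord_{S'}$ for a Koll\'ar component $S'$ and a positive integer $D$. We may drop the boundary, so $S'$ is a Koll\'ar component of $0\in \bA^2$. It is well known that $S'$ is then given by a weighted blow-up (see~\cite[Chapter 6]{Pro01}). Indeed, on the minimal resolution of the model which extracts $S'$, this curve is the only exceptional $(-1)$-curve. So it meets at most two other exceptional curves. By the classification of plt surface pairs~\cite[Theorem 4.15]{KM98}, the exceptional locus is a chain.

Thus $v$ is monomial in some coordinates $x,y$, with weights $e_1\ge e_2$. If $e_1=e_2$, we are in case a). Suppose $e_1>e_2$. The ideal $\{\varphi;\ v(\varphi)\ge e_1\}$ is $G$-stable, and its image in $\fm/\fm^2$ is the line spanned by $x$. By complete reducibility, it contains a semi-invariant $x'$ congruent to $x$ modulo $\fm^2$, and there exists a semi-invariant $y'$ such that $x',y'$ are coordinates. The initial form of $y'$ is a non-zero multiple of $y$. That of $x'$ is $x$, possibly plus a multiple of a power of $y$. These forms are algebraically independent, so $v$ is monomial in $x',y'$.
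\end{proof}

Consider case b). Let $N\supseteq \Z^2$ be the lattice of weights for which all $G$-invariant Laurent monomials have integer weight. For $e=(e_1,e_2)\in N\cap \R^2_{>0}$, the monomial valuation $v_e$ is $G$-invariant and takes integer values on invariant functions. The extension of $\ord_S$ is $v_e$ for a primitive vector $e\in N$.

Let $m_j,n_j\in \Z_{\ge 1}\cup\{\infty\}$ be the orders of the equation of $C_j$ restricted to $\{y=0\}$ and $\{x=0\}$ respectively. The Newton polygon of a branch has at most one compact edge. Therefore
$$
\mult_0C_j=\min(m_j,n_j),\qquad v_e(C_j)=\min(m_je_1,n_je_2).
$$
The vector $e$ determines a partition $J=J_x\sqcup J_0\sqcup J_y$, according to whether $m_je_1$ is less than, equal to, or greater than $n_je_2$. For $j\in J_x$ the initial form of the equation of $C_j$ is a multiple of $x^{m_j}$, and for $j\in J_y$ it is a multiple of $y^{n_j}$. For $j\in J_0$ it contains both monomials. Denote
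$$
p=\sum_{j\in J_x}b_jm_j,\qquad p'=\sum_{j\in J_x\cup J_0}b_jm_j,\qquad q=\sum_{j\in J_y}b_jn_j.
$$
The log discrepancy of $v_e$ is
\begin{equation}\label{ld}
(1-p')e_1+(1-q)e_2.
\end{equation}

\begin{lem}\label{crit}
If $v_e$ is a Koll\'ar valuation of $0\in (\bA^2,\sum_jb_jC_j)$, then $p<1$ and $q<1$. The converse holds if $J_0=\emptyset$.
\end{lem}

\begin{proof}
Let $(\epsilon_1,\epsilon_2)$ be the primitive vector of $\Z^2$ on the ray of $e$. By adjunction and its inversion, $v_e$ is Koll\'ar if and only if the different on the exceptional curve of the weighted blow-up has all coefficients less than $1$. At the two torus invariant points these coefficients are $1-\frac{1-p}{\epsilon_2}$ and $1-\frac{1-q}{\epsilon_1}$. Only the branches indexed by $J_0$ contribute at other points.
\end{proof}

\begin{thm}\label{surf}
If $\cB\subset [0,1]$ satisfies DCC, then $\cK_2(\cB)$ satisfies ACC.
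\end{thm}

\begin{proof}
Suppose by contradiction that $a^i=\mldk_{P^i}(X^i,B^i)$ is strictly increasing. In this proof, a superscript $i$ denotes the position in the sequence. Choose Koll\'ar components which compute $a^i$, and let $v^i$ be the extended valuations.

We pass to subsequences freely. The non-zero elements of $\cB$ are bounded away from zero. By \eqref{mult}, we may suppose that the set $J$ and the multiplicities $\mult_0C^i_j$ do not depend on $i$, and that each sequence $(b^i_j)_i$ is non-decreasing. We will use three times the following observation:
\begin{itemize}
\item[$(*)$] We cannot have $a^i=c^i/D^i$ for all $i$, with $c^i>0$ non-increasing and $D^i\in \Z_{\ge 1}$.
\end{itemize}
Indeed, $(D^i)_i$ has a non-decreasing subsequence.

In case a) of Lemma~\ref{mono}, we have $a^i=(2-\sum_jb^i_j\mult_0C^i_j)/D^i$. By $(*)$, this occurs for only finitely many $i$. So we may suppose $v^i=v_{e^i}$, with $e^i\in N^i$ primitive. We may also suppose that the partition $J_x\sqcup J_0\sqcup J_y$ induced by $e^i$ does not depend on $i$, and that each of the sequences $(m^i_j)_i$, $(n^i_j)_i$ is constant or strictly increasing.

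By Lemma~\ref{crit}, $p^i<1$ and $q^i<1$. Therefore $m^i_j=m_j$ is constant for $j\in J_x$, and $n^i_j=n_j$ is constant for $j\in J_y$. For $j\in J_0$, the minimum of $m^i_j$ and $n^i_j$ is constant and $n^i_j/m^i_j=e^i_1/e^i_2$.

Suppose $J_0\ne \emptyset$ and the ratio $e^i_1/e^i_2$ is constant. Then $m^i_j,n^i_j$ are constant for $j\in J_0$. Let $\epsilon$ be the primitive vector of $\Z^2$ on the common ray of the $e^i$. Since $e^i$ is primitive in $N^i\supseteq \Z^2$, we have $e^i=\epsilon/D^i$ with $D^i\in \Z_{\ge 1}$. The sequences ${p'}^i$ and $q^i$ are non-decreasing, so \eqref{ld} contradicts $(*)$.

After possibly exchanging $x$ and $y$, we may therefore suppose that for all $j\in J_0$, the sequence $m^i_j=m_j$ is constant and $n^i_j$ is strictly increasing. Here $J_0$ may be empty. Again ${p'}^i$ and $q^i$ are non-decreasing.

We claim that ${p'}^i\le 1$ for all $i$. This is clear if $J_0=\emptyset$. Otherwise $e^i_2/e^i_1$ converges to $0$, and the positivity of \eqref{ld} gives ${p'}^i<1+e^i_2/e^i_1$. Since ${p'}^i$ is non-decreasing, the claim follows. Two cases remain.

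1) Case ${p'}^i=1$ for $i\gg 0$. Then $J_0\ne \emptyset$ and $a^i=(1-q^i)e^i_2$. Denote
$$
\mu=\sum_{j\in J_0}m_j,\qquad \nu^i=\sum_{j\in J_0}n^i_j.
$$
The diagonal group $G^i$ preserves the curve $\sum_{j\in J_0}C^i_j$. So the initial form of its equation is semi-invariant. This form contains both $x^\mu$ and $y^{\nu^i}$. Hence the linear form $\ell(e)=\mu e_1-\nu^ie_2$, which vanishes at $e^i$, takes integer values on $N^i$.

The second projection maps $N^i$ onto $\frac1D\Z$, for some positive integer $D$. Choose $e\in N^i$ with $e_2=\frac1D$. The vector $\mu e-(\ell(e),0)$ belongs to $N^i$, is annihilated by $\ell$, and has second coordinate $\frac \mu D$. It is therefore a positive integer multiple of $e^i$. We obtain
$$
a^i=\frac{(1-q^i)\mu}{D^i}
$$
for some $D^i\in \Z_{\ge 1}$. This contradicts $(*)$.

2) Case ${p'}^i<1$ for all $i$. Let $U_i$ be the open set of vectors $e\in \R^2_{>0}$ such that
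\begin{align*}
& m_je_1<n^i_je_2\quad \forall j\in J_x\cup J_0,\\
& m^i_je_1>n_je_2\quad \forall j\in J_y,\\
& (1-{p'}^i)e_1+(1-q^i)e_2<a^i.
\end{align*}
Each condition becomes weaker as $i$ increases, so $U_i\subseteq U_{i+1}$.

We have $N^i\cap U_i=\emptyset$. Indeed, a vector $e$ in the intersection would induce the partition $(J_x\cup J_0)\sqcup\emptyset\sqcup J_y$. By Lemma~\ref{crit}, $v_e$ would be a $G^i$-invariant Koll\'ar valuation with log discrepancy less than $a^i$. This is impossible by Lemma~\ref{cover}.b).

On the other hand, $e^i\in N^i\cap U_{i+1}$ for every $i$. The conditions indexed by $J_x$ and $J_y$ are clear. For $j\in J_0$ we have $m_je^i_1=n^i_je^i_2<n^{i+1}_je^i_2$. Finally,
$$
(1-{p'}^{i+1})e^i_1+(1-q^{i+1})e^i_2\le a^i<a^{i+1}.
$$
This contradicts Lemma~\ref{law}.
\end{proof}

\end{document}
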